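# Talaska's flow formula beyond planarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talaska expressed the Plücker coordinates of a planar network as ratios of flow generating functions, and showed that her formula can fail without planarity. We determine exactly which networks satisfy it, by a forbidden configuration, a structure theorem and a polynomial-time test. We also determine the strictly larger class of networks that satisfy it up to signs. The main tool is a rigidity theorem: under a sharp connectivity hypothesis, any nonzero coefficients on matchings that produce Plücker coordinates come from a determinant.

## 1. Introduction

### 1.1 The formula

A *network* $N$ is a finite directed graph with boundary vertices $b_1,\dots,b_n$, each a source or a sink of degree at most one. Every other vertex has exactly one incoming edge or exactly one outgoing edge. No embedding is assumed. Let $I\subseteq[n]$ index the boundary sources and put $k=|I|$. Each edge has a weight $x_e$, and $x^F$ denotes the product of the weights in $F$.

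A *flow* is an edge set $F$ with equal indegree and outdegree at every non-boundary vertex. Let $J(F)$ index the boundary sources that $F$ misses and the boundary sinks that it meets. Put
$$f_J=\sum_{J(F)=J}x^F .$$

Following [T1, §5], let $m_{ij}=\sum_P(-1)^{\operatorname{loop}(P)}x^P$. The sum is over walks from $b_i$ to $b_j$, and $\operatorname{loop}(P)$ counts the cycles removed by loop erasure. The *boundary measurement matrix* $A(N)$ is the $I\times[n]$ matrix with entries $(-1)^{s(i,j)}m_{ij}$, where $s(i,j)$ counts the elements of $I$ strictly between $i$ and $j$. For a network drawn in a disk, with $b_1,\dots,b_n$ in order on its boundary, this is Postnikov's matrix [P].

Talaska's theorem [T1, Theorem 1.1] says that a network drawn in a disk satisfies
$$\Delta_J(A(N))=f_J/f_I\qquad\text{for all } J\in\tbinom{[n]}k. \tag{T}$$
For arbitrary networks she proved [T1, Corollary 5.3]
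$$m_{ij}=\Delta_{I-i+j}(A(N))=f_{I-i+j}/f_I\qquad(i\in I,\ j\notin I), \tag{1}$$
and she gave a non-planar network for which (T) fails.

### 1.2 Previous work

In the disk, (T) has been recast in terms of matchings [PSW, L, S] and extended to internal edges [AG].

Beyond the disk, the known formulas are *signed* sums. This is so for Talaska's formula for arbitrary path matrices [T2], for Machacek's formula on orientable surfaces [Ma], and for the boundary measurement of arbitrary bipartite graphs in [S, LPST]. These results do not determine when a subtraction-free formula holds.

In matching theory, Robertson, Seymour and Thomas [RST] and McCuaig [Mc] characterized Pfaffian bipartite graphs. Giannopoulou and Wiederrecht [GW] proved a two paths theorem for braces and gave a polynomial-time algorithm for two disjoint alternating paths. In particular, they showed that every 4-cycle of a non-Pfaffian brace is crossed by alternating paths. An analogous converse problem, for Pfaffian relations in spin models, is treated in [EHL].

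### 1.3 Results

For flows $F,F'$, the symmetric difference $F\triangle F'$ has degree $0$ or $2$ at every non-boundary vertex. It is therefore a disjoint union of undirected cycles and paths between boundary vertices. Two such paths *cross* if their ends are $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$. Call $N$ **cross-free** if no $F\triangle F'$ contains two crossing paths. Networks drawn in a disk are cross-free.

A *graph with terminals* is a finite bipartite graph, coloured black and white, with $n$ labelled *terminals*. Terminals have degree at most one and may have either colour. The other vertices are *inner*. A *matching* is a set of disjoint edges covering all inner vertices. Its boundary $J(M)$ consists of the covered white terminals and the uncovered black terminals. The size of $J(M)$ does not depend on $M$.

Write $\Gamma(S)$ for the set of neighbours of $S$. The graph is **expanding** if $|\Gamma(S)|\ge|S|+2$ for every nonempty set $S$ of inner vertices of one colour. In Section 3 we use standard contractions to turn any network into an expanding graph, called a **core** of the network.

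A *sheet* is a bipartite graph with equally many black and white vertices, drawn in a disk whose boundary is a 4-cycle of the graph. A graph with terminals is **stacked** if it can be built as follows. Start with a graph drawn in a disk, with its terminals in order on the boundary. Then repeatedly glue a sheet along a 4-cycle, or delete an edge.

A bipartite graph is *Pfaffian* if its edges can be signed so that all nonzero terms in the determinant of its biadjacency matrix have the same sign.

**Theorem 1.** *Let $N$ be a network with core $H$. The following are equivalent.*

- (a) *Formula* (T) *holds.*
- (b) *Formula* (T) *holds for one choice of positive weights.*
- (c) *$N$ is cross-free.*
- (d) *For every $N'$ obtained from $N$ by reversing a flow, all maximal minors of $A(N')$ are nonnegative for all positive weights.*
- (e) *$H$ is stacked.*
- (f) *The graph $\widehat H$, obtained by attaching a prism to $H$ as in Section 5, is Pfaffian.*

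*These conditions can be tested in polynomial time.*

Next we allow any sign convention at the boundary. Let $\operatorname{sgn}(M)$ be the sign of a matching $M$ as a term of a determinant (Section 2). A *Kasteleyn signing* is a choice of edge signs $\varepsilon_e$ for which $\operatorname{sgn}(M)\prod_{e\in M}\varepsilon_e$ depends only on $J(M)$.

**Theorem 2.** *Let $N$ be a network with core $H$. The following are equivalent, and can be tested in polynomial time.*

- (a) *For some signs $\sigma_{ij}$, every maximal minor $\Delta_J$ of $(\sigma_{ij}m_{ij})$ equals $\pm f_J/f_I$.*
- (b) *$H$ has a Kasteleyn signing.*
- (c) *The double of $H$ (Section 6) is Pfaffian.*

Both theorems rest on the next one. A nonzero vector $(p_J)$ is *decomposable* if it is proportional to the vector of maximal minors of a matrix. Let $\Bbbk$ be a field. A function $c$ from matchings to $\Bbbk^\times$ is *admissible* if the polynomials
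$$p_J=\sum_{J(M)=J}c(M)\,x^M$$
form a decomposable vector over $\Bbbk(x)$.

**Theorem 3 (rigidity).** *On an expanding graph, $c$ is admissible if and only if*
$$c(M)=c_0\operatorname{sgn}(M)\prod_{e\in M}\lambda_e$$
*for some constants $c_0,\lambda_e\in\Bbbk^\times$.*

Theorem 1 contains Talaska's theorem and replaces planarity by a necessary and sufficient hypothesis. Its implication (c)⇒(a) is the familiar path-switching argument [K, L]. The main new content is Theorem 3, the structural and algorithmic parts of Theorem 1, and Theorem 2.

Condition (e) relies on the structure theorem of [RST, Mc]. The 4-cycle theorem of [GW] could also be used to prove (c)⇒(f). We use Theorem 3 instead, whose proof is short and allows arbitrary coefficients, as Theorem 2 requires.

**Example A: (T) in unbounded genus.** Attach a terminal to each corner of a 4-cycle, and glue $r$ cube graphs to the cycle, each along a face. The result is stacked, hence cross-free by Lemma 9. It has a $K_{4,r}$ minor, so its genus is unbounded. Choose a matching $M_0$. Direct its edges from white to black, and all other edges from black to white. The flows of this network are the sets $M\triangle M_0$, so it satisfies (T).

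**Example B: Theorem 2 covers more networks.** Take sources $s_0,\dots,s_3$ and sinks $t_0,\dots,t_3$, each with its own non-boundary neighbour. Join these neighbours by arcs to create routes $s_i\to t_i$, $s_i\to t_0$ and $s_0\to t_i$ for $i=1,2,3$.

A minor of the source-to-sink matrix has at most one term, unless its rows and columns are both indexed by $\{0\}\cup S$ for some $S\subseteq\{1,2,3\}$. In that case all its terms are negative. So Theorem 2(a) holds.

In any cyclic order of the boundary, two of $t_1,t_2,t_3$ lie on the same arc between $t_0$ and $s_0$, say in the order $t_0,t_1,t_2,s_0$. The flows $\{s_2\to t_0,\ s_0\to t_1\}$ and $\{s_2\to t_2\}$ then give a cross. So (T) fails for every ordering.

## 2. Matchings and crossings

Given $N$, define a graph $H(N)$. It has a white vertex $v^-$ for each vertex $v$. For each $v$ that is not a boundary sink, it has a black vertex $v^+$ and an edge $v^+v^-$ of weight 1. Each arc $u\to v$ gives an edge $u^+v^-$ of the same weight. The terminals are the $b_i^-$.

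Adding to a flow the edges $v^+v^-$ at the vertices it misses gives a bijection from flows to matchings. This bijection preserves weights and boundaries.

For any graph with terminals, put $f_J=\sum_{J(M)=J}x^M$, and define *cross-free* using the paths of $M\triangle M'$. In $H(N)$, such a path projects to a walk in $F\triangle F'$ with the same ends. So $N$ is cross-free exactly when $H(N)$ is.

If $P$ is a path or cycle component of $M\triangle M'$, then *switching* along $P$ gives matchings $M\triangle P$ and $M'\triangle P$. Switching preserves $|J(M)|$, so each path joins $J(M)\setminus J(M')$ to $J(M')\setminus J(M)$.

To *lengthen* a terminal, make it an inner vertex and attach to it a new terminal with the same label. This induces a bijection of matchings that preserves boundaries. The inverse operation is *shortening*.

To define $\operatorname{sgn}(M)$, first lengthen all black terminals. Form the weighted biadjacency matrix, with rows indexed by the black vertices and columns by the inner white vertices followed by the terminals. Its minor on the inner columns together with $J$ is
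$$D_J(x)=\sum_{J(M)=J}\operatorname{sgn}(M)x^M .$$
If a matching exists, row reduction on the inner columns shows that $(D_J)$ is decomposable. Switching along a cycle of length $2\ell$ multiplies $\operatorname{sgn}$ by $(-1)^{\ell-1}$.

A nonzero vector is decomposable exactly when it satisfies the Plücker relations
$$\sum_{j\in B\setminus A}(-1)^{\#\{i\in A\triangle B\,:\,i>j\}}\,p_{A+j}\,p_{B-j}=0\qquad(|A|=k-1,\ |B|=k+1). \tag{2}$$
We also use the following two forms of them:
$$p_Bp_J=\sum_{b\in B\setminus J}\pm\,p_{B-b+j}\,p_{J-j+b}\qquad(|B|=|J|=k,\ j\in J\setminus B), \tag{3}$$
$$p_{Sab}\,p_{Scd}+p_{Sad}\,p_{Sbc}=p_{Sac}\,p_{Sbd}\qquad(a<b<c<d\text{ not in }S). \tag{4}$$

**Lemma 4.** *Let $H$ have a matching. If $H$ is cross-free, then $(f_J)$ is decomposable. Otherwise some relation (4) fails at every positive weighting.*

*Proof.* Suppose $H$ is cross-free. The terms of (2) are indexed by triples $(j,M,M')$ with $J(M)=A+j$ and $J(M')=B-j$. The paths of $M\triangle M'$ pair up the elements of $A\triangle B$. The path from $j$ ends at another element $j'$ of $B\setminus A$. Switching along it gives a triple of the same weight with $j'$ in place of $j$, and this operation is an involution. The pairing is non-crossing, so an even number of elements of $A\triangle B$ lie strictly between $j$ and $j'$. Hence the involution reverses signs, and (2) holds.

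Now suppose $M\triangle M'$ contains crossing paths $P,P'$ with ends $a<b<c<d$. Replace $M'$ by $M\triangle P\triangle P'$, and put $S=J(M)\cap J(M')$.

Consider the multigraphs that are sums of two matchings whose boundaries have intersection $S$ and symmetric difference $\{a,b,c,d\}$. Weight each by its monomial times $2^\gamma$, where $\gamma$ is the number of cycles in the symmetric difference of the matchings. Let $Z_\pi$ be the total weight of those whose paths give the pairing $\pi$. Then
$$f_{Sab}f_{Scd}=Z_{ac|bd}+Z_{ad|bc},\qquad f_{Sad}f_{Sbc}=Z_{ab|cd}+Z_{ac|bd},$$
$$f_{Sac}f_{Sbd}=Z_{ab|cd}+Z_{ad|bc}.$$
The two sides of (4) differ by $2Z_{ac|bd}$, which is positive. ∎

**Proof that (a)–(d) of Theorem 1 are equivalent.** Assume (c). By Lemma 4, the $f_J/f_I$ are the maximal minors of a matrix with the identity in columns $I$. The entries of such a matrix are determined by the minors $\Delta_{I-i+j}$, so by (1) it is $A(N)$. Thus (c)⇒(a). The implication (a)⇒(b) is trivial, and (b)⇒(c) follows from Lemma 4.

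Reversing a flow $F_0$ gives a network whose flows are the sets $F\triangle F_0$. This preserves cross-freeness, so (c)⇒(d).

Conversely, suppose $F\triangle F'$ has two crossing paths. After reversing $F$, these are directed paths of $N'$. Give their edges weight 1 and let all other weights tend to 0. Consider the minors indexed by one exchange from the source set. By (1), the two that correspond to our paths tend to 1, and the others tend to 0. By (4), the minor indexed by both exchanges tends to $-1$. So (d) fails. ∎

## 3. Cores

For a graph $H$ with a matching, let $\Phi(H)$ be the set of projective points $[f_J(x)]_J$ given by positive weights $x$.

Rescaling the edges at an inner vertex does not move this point. So for $H(N)$ it does not matter whether the edges $v^+v^-$ have weight 1 or arbitrary positive weights. Merging parallel edges preserves $\Phi$. So does lengthening: a new edge of weight $y$ has the same projective effect as dividing the weight of the old terminal edge, if there is one, by $y$.

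Start with $H(N)$. Merge parallel edges whenever they occur, and repeat the following until the graph is expanding. Here $S$ denotes a nonempty set of inner vertices of one colour. Since a matching exists, $|\Gamma(S)|\ge|S|$.

1. If some $S$ has $|\Gamma(S)|=|S|$, delete $S\cup\Gamma(S)$. Replace each deleted terminal by an isolated terminal of the opposite colour.
2. Otherwise choose $S$ with $|\Gamma(S)|=|S|+1$. If $S$ is a single vertex whose two neighbours are terminals, shorten one of them. If not, lengthen the terminals in $\Gamma(S)$, and contract $S\cup\Gamma(S)$ to one inner vertex with the colour of $\Gamma(S)$.

These are the usual reductions of matching theory [LP], adapted to terminals. Each step lowers the number of inner vertices. A suitable $S$ can be found by deleting at most two vertices and searching for a violation of Hall's condition. So the process takes polynomial time. Any resulting graph is a **core** of $N$.

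**Lemma 5.** *If $H$ is a core of $N$, then $\Phi(H)=\Phi(H(N))$. In particular, $H$ is cross-free exactly when $N$ is.*

*Proof.* In step 1, every matching matches $S$ onto $\Gamma(S)$. The step removes a common positive factor from the $f_J$.

In step 2, shortening and lengthening preserve $\Phi$, so consider the contraction. By Hall's theorem, $S$ can be matched onto $\Gamma(S)-w$ for every $w\in\Gamma(S)$. Let $g_w>0$ be the generating function for the ways to do so. Every matching has exactly one edge leaving $S\cup\Gamma(S)$. Hence the $f_J$ are unchanged if each edge $e$ leaving from $w$ receives the weight $x_eg_w$ in the contracted graph. All positive weightings of the contracted graph arise in this way.

The last assertion follows from Lemma 4. ∎

## 4. Proof of the rigidity theorem

**Lemma 6.** *If $H$ is expanding and $Y$ contains at most two vertices of each colour, then $H-Y$ has a matching.*

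*Proof.* Hall's theorem gives disjoint edges of $H-Y$ covering its inner black vertices. It also gives disjoint edges covering its inner white vertices. By the Mendelsohn–Dulmage theorem [LP], one set of disjoint edges covers both. ∎

**Lemma 7.** *Suppose $p_J=\sum_{J(M)=J}c(M)x^M$ is decomposable, where $c$ may take the value zero. If $M\triangle M'$ has no cycles and $P$ is one of its paths, then*
$$c(M)\,c(M')=\pm\,c(M\triangle P)\,c(M'\triangle P),$$
*with a sign independent of $c$.*

*Proof.* Apply (3) with $B=J(M)$, $J=J(M')$, and $j$ the end of $P$ in $J\setminus B$. Compare coefficients of $x^Mx^{M'}$. The pairs of matchings with this product are obtained by switching sets of paths of $M\triangle M'$, and different sets give different boundaries. So exactly one pair contributes to each side. ∎

**Proof of Theorem 3.** The stated functions are admissible, since they give the vectors $c_0D_J(\lambda x)$. As $\operatorname{sgn}$ is admissible, it remains to prove:

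> (∗) If $c$ and $\tilde c$ are admissible on an expanding graph $H$, then $\rho=\tilde c/c$ has the form $\rho(M)=c_0\prod_{e\in M}\lambda_e$.

We may reorder the terminals. We may also exchange the colours, which replaces each $J(M)$ by its complement. Each operation preserves admissibility once $c$ and $\tilde c$ are multiplied by the same signs; for the second, this is Grassmann duality. So neither affects (∗).

We use induction on the number of inner vertices. If there are none, the edges of $H$ are disjoint and every edge set is a matching. Lemma 7 gives $\rho(\emptyset)\rho(M)=\rho(\{e\})\rho(M-e)$ for $e\in M$, which proves (∗).

Otherwise some inner vertex $u$ is adjacent to a terminal $t$. If not, the larger colour class of inner vertices would violate expansion. Assume that $u$ is white and $t$ is the last terminal. Let $T_0$ be the set of other terminals, and let $e_1,\dots,e_d$ be the other edges at $u$.

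Form $H'$ by deleting $t$ and splitting $u$ into *new* white terminals $u_1,\dots,u_d$, with $u_i$ incident to $e_i$. Order them last. (Machacek [Ma] uses a similar splitting to construct edge signs on surfaces.) Neighbourhoods of the remaining inner vertices do not shrink, so $H'$ is expanding. It has fewer inner vertices than $H$.

Dropping the edge $ut$ identifies the matchings of $H$ with the matchings of $H'$ that cover at most one new terminal. We show that **every admissible $c$ on $H$ extends to an admissible function on $H'$**. Then (∗) for $H'$ gives (∗) for $H$, with $\lambda_{ut}=1$.

If $J$ contains at most one new terminal, the polynomial $q_J=\sum_{J(M)=J}c(M)x^M$ of $H'$ is already defined. For $A,B\subseteq T_0$ of sizes $k-1$ and $k$,
$$p_B=x_{ut}\,q_B,\qquad p_{A+t}=\sum_i q_{A+u_i}.$$
The $q_B$ involve no variable at $u$. Each $q_{A+u_i}$ is $x_{e_i}$ times a polynomial involving no variable at $u$.

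*Step 1: extension by rational functions.* By Lemma 6, the graph $H^\circ=H-u-t$ has a matching. So $q_{B_0}\neq0$ for some $B_0\subseteq T_0$.

Write $(p_J/p_{B_0})$ as the maximal minors of a matrix $[Y\mid y]$ with the identity in columns $B_0$. The entries of $Y$ involve no variable at $u$. The entries of $x_{ut}y$ have the form $\pm p_{A+t}/q_{B_0}$. Hence $x_{ut}y=\sum_i y_i$, where $y_i/x_{e_i}$ involves no variable at $u$.

In the identity $x_{ut}\det[Y_A\mid y]=p_{A+t}/q_{B_0}$, compare the terms containing $x_{e_i}$. This gives $\det[Y_A\mid y_i]=q_{A+u_i}/q_{B_0}$. Therefore
$$q_J:=q_{B_0}\,\Delta_J[\,Y\mid y_1\cdots y_d\,]$$
is a decomposable vector of rational functions extending the $q_J$ already defined.

*Step 2: the $q_B$ with $B\subseteq T_0$ have no common factor.* Grade $\Bbbk[x]$ by the vertices of $H'$, giving $x_e$ degree one at each end of $e$. Each $q_B$ is homogeneous, of degree 0 or 1 at each vertex.

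Suppose $g$ is a nonconstant common factor. It is homogeneous too, and its degree is the indicator of a nonempty vertex set $X$ of $H^\circ$. Every monomial of $q_B$ is divisible by a monomial of $g$. Since $c$ never vanishes, every matching of $H^\circ$ contains a perfect matching of $X$.

We now apply Lemma 6 three times. Every edge $vw$ of $H^\circ$ lies in a matching, because $H-\{u,t,v,w\}$ has one. So no edge of $H^\circ$ leaves $X$. Every terminal of $H^\circ$ is missed by some matching, so $X$ contains no terminal. Finally, for $v\in X$, a matching of $H^\circ-v$ must match $X-v$ perfectly. This is impossible, since $|X|$ is even.

*Step 3: each $q_J$ is a polynomial supported on the matchings with boundary $J$.* We use induction on the number of new terminals in $J$. Suppose there are at least two, and let $j$ be one of them. For every $k$-set $B\subseteq T_0$, relation (3) gives
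$$q_Bq_J=\sum_{b\in B\setminus J}\pm\,q_{B-b+j}\,q_{J-j+b}.$$
The right side is a polynomial by induction. So the denominator of $q_J$ divides every $q_B$, and Step 2 shows that $q_J$ is a polynomial.

Let $\delta(J)$ be the indicator of the set consisting of the inner vertices, the white terminals in $J$ and the black terminals outside $J$. Then
$$\delta(B-b+j)+\delta(J-j+b)=\delta(B)+\delta(J).$$
Taking $B=B_0$, we see that $q_J$ is zero or homogeneous of degree $\delta(J)$. The monomials of that degree are exactly the $x^M$ with $J(M)=J$. Define $c(M)$ to be the coefficient of $x^M$ in $q_J$.

*Step 4: no coefficient vanishes.* Let $M'$ cover $r$ new terminals. We use induction on $r$, the cases $r\le1$ being given. Choose a matching $M$ that covers no new terminal. After switching $M$ along the cycles of $M\triangle M'$, we may assume there are no such cycles.

Let $P$ be the path of $M\triangle M'$ starting at a new terminal. Its other end lies in $J(M)\subseteq T_0$. So $M\triangle P$ covers one new terminal and $M'\triangle P$ covers $r-1$. Both have nonzero coefficients, and Lemma 7 gives $c(M')\ne0$.

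The extension is therefore admissible, and the induction is complete. ∎

The constant 2 in the definition of *expanding* cannot be lowered. Take $K_{2,3}$ and attach a white terminal to each of its three vertices of degree two. Then $|\Gamma(S)|\ge|S|+1$ for all $S$. Here $k=1$, so $c\equiv1$ is admissible. The conclusion of Theorem 3 over $\mathbb R$ would give edge signs with product $-1$ on each of the three 4-cycles. That is impossible, because each edge of $K_{2,3}$ lies in exactly two of them.

## 5. The structure theorem

A *brace* is a simple bipartite graph with $\nu\ge2$ vertices of each colour such that $|\Gamma(S)|\ge\min(|S|+2,\nu)$ for every nonempty set $S$ of one colour. In a brace, any two disjoint edges lie in a perfect matching. A brace with more than four vertices is 3-connected [RST, 3.1–3.2].

We use the following known theorem; see also its statement in [GW, §1].

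**Theorem 8** ([RST, Mc]). *Let $G$ be a Pfaffian brace that is neither planar nor the Heawood graph. Then $G$ is a trisum of Pfaffian braces. That is, there are Pfaffian braces $G_1,G_2,G_3$, each with more than four vertices and pairwise intersecting in the same 4-cycle $Z$, such that $G$ is their union with some (possibly no) edges of $Z$ deleted.*

*Moreover, one can decide in polynomial time whether a bipartite graph is Pfaffian.*

The Heawood graph has no 4-cycle, so it will not arise. We need two facts about such trisums.

**(i)** *Each vertex of $Z$ has a neighbour in each $G_i-Z$.* This holds because $G_i$ has minimum degree at least three.

**(ii)** *Each 4-cycle of $G$ lies in one $G_i$.* Otherwise it has opposite vertices in, say, $G_1-Z$ and $G_2-Z$. Its other two vertices are then opposite vertices of $Z$, so $G_1$ contains $K_{2,3}$. Every 4-cycle of a brace alternates with some perfect matching, so a Pfaffian signing has product $-1$ on it. We saw above that this is impossible for $K_{2,3}$.

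### 5.1 Stacked graphs are cross-free

**Lemma 9.** *Every stacked graph is cross-free.*

*Proof.* Graphs drawn in a disk are cross-free, and deleting an edge preserves this property. Suppose a sheet $\Sigma$ is glued to a cross-free graph $H_0$ along $Z$. Count the edges of $Z$ as part of $\Sigma$.

Let $M,M'$ be matchings of the union. Let $U,U'$ be the sets of vertices of $Z$ that they cover by edges of $\Sigma$. Each of these sets has equally many black and white vertices. Inside $\Sigma$, the paths of $M\triangle M'$ pair up $U\triangle U'$ without crossing.

We replace $M\cap\Sigma$ and $M'\cap\Sigma$ by disjoint edges of $Z$ covering $U$ and $U'$ respectively, so as to keep this pairing. If $|U\triangle U'|\le2$, any choice works. Otherwise $U'$ is the complement of $U$, and the pairing is given by two opposite edges of $Z$. There are two cases.

- If $U$ or $U'$ is all of $V(Z)$, use those two edges.
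- If $|U|=|U'|=2$, a path from $U$ to $U'$ would have even length and so would join opposite corners. Hence the pairs are $U$ and $U'$ themselves, and we use these two edges.

We obtain two matchings of $H_0$ that pair the terminals as $M$ and $M'$ do. So that pairing is non-crossing. ∎

### 5.2 Attaching a prism

The idea of attaching a gadget that contains a 4-cycle follows [GW]. Put $m=6n+6$. The *prism* $K$ consists of a *near* cycle $z_1\cdots z_m$, a *far* cycle $z'_1\cdots z'_m$, and the rungs $z_jz'_j$. Index either colour class by the rungs. Then $\Gamma(S)=S+\{-1,0,1\}$ in $\mathbb Z/m$, so $K$ is a brace.

A *closure* of a simple graph $H$ with terminals is formed by attaching each terminal $i$ to $K$ in one of two ways:

- *identify* it with whichever of $z_{6i},z_{6i+1}$ has its colour; or
- *join* it to $z_r$ and $z_{r+2}$, where $z_r$ is whichever of $z_{6i},z_{6i+1}$ has the opposite colour.

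If $H$ is expanding, fix any matching $M_0$. Let $\widehat H$ be the closure in which the terminals covered by $M_0$ are joined and the others are identified.

**Lemma 10.** *If $H$ is simple and expanding, then $\widehat H$ is a brace.*

*Proof.* The set $M_0$ is a perfect matching of $\widehat H-K$, so the colour classes have the same size $\nu$. Let $S$ be a nonempty set of one colour.

Suppose first that $S$ avoids $K$. If $S$ contains no terminal, expansion gives $|\Gamma(S)|\ge|S|+2$. If it contains a terminal, then $\Gamma(S)$ contains the $M_0$-partners of $S$ and two vertices of $K$, which gives the same bound.

Now suppose that $S$ meets $K$. If $S\cap K$ has at least $|S\cap K|+2$ neighbours in $K$, add the $M_0$-partners of $S\setminus K$ to get the bound. Otherwise $\Gamma(S)$ contains every vertex of $K$ of the opposite colour. Let $S'$ be the set of vertices of that colour outside $\Gamma(S)$. If $S'$ is empty, we are done. If not, the first case gives
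$$\nu-|S|\ge|\Gamma(S')|\ge|S'|+2=\nu-|\Gamma(S)|+2. \qquad∎$$

**Lemma 11.** *If $H$ is simple, expanding and cross-free, then $\widehat H$ is Pfaffian.*

*Proof.* Let $Q$ be a square face of $K$. Form $G$ from $\widehat H$ by attaching a pendant vertex at each corner of $Q$. These four vertices, in cyclic order, are the terminals of $G$.

The graph $G$ is expanding. For $|S|\le\nu-2$ this is Lemma 10. A larger $S$ has $\nu$ neighbours in $\widehat H$. It also contains at least $|S|-\nu+2$ corners of $Q$, each of which contributes a terminal.

The graph $G$ is also cross-free. Draw $K$ on the sphere. Draw the joined terminals of $H$, with their joining edges, in the face bounded by the near cycle. There is a disk $D$ in that closed face which meets the drawing exactly in the terminals of $H$, in order on $\partial D$.

Suppose two paths of $M\triangle M'$ cross in $G$. The restrictions of $M$ and $M'$ to the edges of $H$ are matchings of $H$. So the portions of the two paths inside $H$ pair terminals of $H$ without crossing, and can be redrawn as disjoint curves in $D$. We obtain disjoint curves on the sphere that join opposite corners of $Q$ and avoid the face bounded by $Q$. This contradicts the Jordan curve theorem.

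By Lemma 4, the function $c\equiv1$ is admissible on $G$. Theorem 3 over $\mathbb R$ shows that $\operatorname{sgn}(M)\prod_{e\in M}\lambda_e$ is constant. Restrict to the perfect matchings of $\widehat H$ and replace each $\lambda_e$ by its sign. ∎

### 5.3 From a Pfaffian closure to sheets

**Lemma 12.** *Gluing a Pfaffian brace $G$ to a graph along a 4-cycle $C$ of $G$ can be achieved by gluing sheets and deleting edges.*

*Proof.* We use induction on $|V(G)|$. Suppose $G$ is planar. Then $C$ divides it into two disks. Since $G-V(C)$ has a perfect matching, both disks are sheets.

Otherwise apply Theorem 8. By (ii) we may assume $C\subseteq G_1$. Using induction, glue $G_1$ along $C$, and then glue $G_2$ and $G_3$ along $Z$. Finally delete the unwanted edges of $Z$. ∎

**Lemma 13.** *If some closure $G$ of $H$ is a Pfaffian brace, then $H$ is stacked.*

*Proof.* We use induction on $|V(G)|$.

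Suppose $G$ is planar. Since $K$ is 3-connected, its faces are bounded by its squares and its two long cycles. Each component of $G-K$ has at least three neighbours in $K$, all on the near cycle. Each edge of $H$ with both ends in $K$ joins nonconsecutive vertices of the near cycle. So all these components and edges lie in the face bounded by the near cycle. At each joined terminal, contract one joining edge and delete the other. This draws $H$ in a disk, with its terminals in order on the boundary.

Otherwise write $G$ as a trisum along $Z$. A vertex of the far cycle has exactly three neighbours, two of which lie on a square with it. By (i) and (ii), it is not on $Z$. So we may assume that the far cycle lies in $G_1-Z$. Then all of $K$ lies in $G_1$.

By (i), every vertex of $Z$ now has at least two neighbours outside $K$. But each vertex of $K$, and each terminal, has at most one. Hence $K$ and all terminals lie in $G_1-Z$.

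Thus $G_1$ is a closure of the graph $H_1$ obtained from $H$ by deleting $G_2-Z$ and $G_3-Z$ and adding the missing edges of $Z$. By induction, $H_1$ is stacked. Now glue $G_2$ and $G_3$ using Lemma 12, and delete the added edges. ∎

**End of the proof of Theorem 1.** By Lemma 5, condition (c) says that the core $H$ is cross-free. Lemma 11 gives (c)⇒(f). Lemmas 10 and 13 give (f)⇒(e). Lemma 9 gives (e)⇒(c). Finally, $H$ and $\widehat H$ can be constructed in polynomial time, and Theorem 8 tests (f). ∎

The proof also gives a converse to Talaska's theorem. Suppose that deleting four inner vertices of the core never leaves two components without terminals. Then the trisum case cannot occur. For such networks, (T) holds *if and only if* the core can be drawn in a disk with its terminals in order on the boundary.

## 6. The formula up to signs

To form the *double* of $H$, first lengthen its black terminals. Then take a second copy with the colours exchanged, and join each terminal to its copy by an edge. Doubling was used in this way for sign-nonsingular rectangular matrices by Iwata and Kakimura [IK, Ka].

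**Proof of Theorem 2.** Condition (a) implies that $(\chi_Jf_J)$ is decomposable for some signs $\chi_J$. Conversely, represent such a vector by a matrix with the identity in columns $I$. By (1), its entries are $\pm m_{ij}$, which gives (a).

Decomposability can be checked on positive weights. So by Lemma 5, condition (a) holds exactly when $M\mapsto\chi_{J(M)}$ is admissible on $H$ for some signs $\chi$. By Theorem 3 over $\mathbb R$, this means that
$$\chi_{J(M)}=c_0\operatorname{sgn}(M)\prod_{e\in M}\lambda_e .$$
Replacing the constants by their signs shows that this is equivalent to (b).

Matchings with the same boundary differ only along cycles, so lengthening does not affect (b). Perfect matchings of the double correspond to pairs $(M,M')$ with $J(M)=J(M')=J$.

Let $[W_0\mid W_T]$ be the biadjacency matrix after lengthening, where $W_T$ consists of the terminal columns. The double has biadjacency matrix
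$$\begin{pmatrix}W_0&W_T&0\\0&0&W_0^{\mathsf T}\\0&\mathrm{Id}&W_T^{\mathsf T}\end{pmatrix}.$$
The determinant term of $(M,M')$ has sign $\eta\operatorname{sgn}(M)\operatorname{sgn}(M')$, where $\eta$ depends at most on $J$. A simultaneous permutation of the terminal rows and columns moves $J$, in order, to the first $k$ positions. So $\eta$ does not depend on $J$.

Hence a Kasteleyn signing, used on both copies with $+1$ on the connecting edges, is a Pfaffian signing of the double. Conversely, fixing $M'$ shows that a Pfaffian signing of the double restricts to a Kasteleyn signing. So (b)⇔(c), and Theorem 8 gives the algorithm. ∎

Finally, our theorems also constrain the signed formulas known on surfaces.

**Proposition 14.** *Let $E_J=\sum_{J(F)=J}\pm x^F$, with arbitrary signs. If no ratio $E_J/E_I$ takes both signs on positive weights, then $E_J/E_I=\pm f_J/f_I$ for all $J$.*

*Proof.* Write $E_J=gq_J$, where the $q_J$ have no common factor. By hypothesis and continuity, no product $q_Jq_{J'}$ changes sign on the positive orthant.

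Suppose some $q_J$ changes sign there. Then so does one of its irreducible factors $h$. Choose $J'$ with $h\nmid q_{J'}$. Since $q_J$ is multiaffine, it is squarefree, so $q_Jq_{J'}=hr$ with $h\nmid r$. The set $\{h=r=0\}$ has codimension at least two. So some path in the orthant avoids it and runs from $\{h<0\}$ to $\{h>0\}$. Along this path $hr$ changes sign, a contradiction.

Every monomial of a multiaffine polynomial dominates the others for suitable positive weights. Hence the coefficients of each $q_J$ all have one sign. Since $E_J$ is multiaffine, $g$ and $q_J$ share no variable. Taking absolute values of coefficients gives $f_J=\pm\bar g\,q_J$, where $\bar g$ is $g$ with its coefficients replaced by their absolute values. Therefore $f_J/f_I=\pm q_J/q_I$. ∎

By [Ma], the minors of the boundary measurement matrix of a network on an orientable surface have the form $E_J/E_I$. So these minors can have constant signs only for the networks of Theorem 2. They can all be nonnegative only for the networks of Theorem 1, and in that case they are given by (T).

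## References

- [AG] S. Abenda and P. G. Grinevich, *Internal edge vectors on plabic networks in the disk and a generalization of Talaska formula*, arXiv:2108.03229.
- [EHL] D. van Engelenburg, L. Heeney and M. Lis, *Double cluster swapping for spin models: Pfaffian relations and sharpness*, arXiv:2609.01362.
- [GW] A. C. Giannopoulou and S. Wiederrecht, *Two disjoint alternating paths in bipartite graphs*, arXiv:2110.02013.
- [IK] S. Iwata and N. Kakimura, *Solving linear programs from sign patterns*, METR 2006-27, University of Tokyo.
- [Ka] N. Kakimura, *Matching structure of symmetric bipartite graphs and a generalization of Pólya's problem*, METR 2008-41, University of Tokyo.
- [K] E. Kuo, *Applications of graphical condensation for enumerating matchings and tilings*, Theoret. Comput. Sci. 319 (2004), 29–57.
- [L] T. Lam, *Totally nonnegative Grassmannian and Grassmann polytopes*, arXiv:1506.00603.
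- [LPST] A. Lisitsyn, E. Pratt, M. Sherman-Bennett and J. Trnka, *A mathematical perspective on nonplanar on-shell forms*, arXiv:2610.10041.
- [LP] L. Lovász and M. D. Plummer, *Matching Theory*, North-Holland, 1986.
- [Ma] J. Machacek, *Boundary measurement matrices for directed networks on surfaces*, arXiv:1609.07525.
- [Mc] W. McCuaig, *Pólya's permanent problem*, Electron. J. Combin. 11 (2004), R79.
- [P] A. Postnikov, *Total positivity, Grassmannians, and networks*, arXiv:math/0609764.
- [PSW] A. Postnikov, D. Speyer and L. Williams, *Matching polytopes, toric geometry, and the non-negative part of the Grassmannian*, arXiv:0706.2501.
- [RST] N. Robertson, P. D. Seymour and R. Thomas, *Permanents, Pfaffian orientations, and even directed circuits*, Ann. of Math. 150 (1999), 929–975.
- [S] D. Speyer, *Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian*, arXiv:1510.03501.
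- [T1] K. Talaska, *A formula for Plücker coordinates associated with a planar network*, arXiv:0801.4822.
- [T2] K. Talaska, *Determinants of weighted path matrices*, arXiv:1202.3128.
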